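\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\title[Sharp speed bounds for solitary waves]{Sharp speed bounds for solitary gravity waves on sheared currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast a solitary gravity wave without stagnation can travel on a current with arbitrary vorticity. Let $\sigma$ be the speed of the wave relative to the surface current, divided by its least speed relative to the current at any depth. The supremum of the Froude number is $(1-\sigma^2/2)^{-1/2}$ if $\sigma<\sqrt2$, and it is infinite otherwise. Thus no speed bound holds for all vorticities. We also give a bound for every individual current, with asymptotically optimal constant. The fastest waves are constructed on currents made of layers of constant vorticity.
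\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}
This paper is about the largest speed of a two-dimensional solitary gravity wave that travels over a current with an arbitrary distribution of vorticity. We work in the classical setting, in which the horizontal velocity of every fluid particle is less than the wave speed. Let $d$ be the undisturbed depth, and let $U(y)>0$ be the speed of the wave relative to the undisturbed current at height $y$ above the bed. The wave speed is measured by the Froude number $F>0$, defined by
\begin{equation}\label{Froude}
\frac1{F^2}=g\int_0^d\frac{dy}{U(y)^2}.
\end{equation}

For irrotational waves $U$ is a constant $c$, and $F=c/\sqrt{gd}$. The bounds $1<F<\sqrt2$ go back to Starr \cite{St47}, cf.\ also \cite{AT81,KP74,Mc84}, and the upper one was recently lowered in \cite{LW25}. Solitary waves with vorticity were constructed in \cite{GW08,Hur08a} for small amplitude and in \cite{CWW18,W13} for large amplitude; we refer to \cite{Survey} for a survey. The lower bound $F>1$ holds for every vorticity, by the theorem of Kozlov, Lokharu and Wheeler \cite{KLW21}.

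The upper bound is much less well understood. To describe what is known, set
\begin{equation}\label{ratios}
\mu:=\min U,\qquad \sigma:=\frac{U(d)}{\mu},\qquad \Lambda:=\frac{\max U}{\mu}.
\end{equation}
Unbounded growth of $F$ is one of the alternatives in the global bifurcation theorem of \cite{W13}. Wheeler \cite{W15} then proved that $F<(1-3\sigma^2/4)^{-1/2}$, provided that $\sigma<2/\sqrt3$. Further bounds under assumptions on the vorticity follow from \cite{KKL15,Lo21}. The bound of Chen, Walsh and Wheeler \cite{CWW18} applies to all currents, but it involves the wave itself and degenerates near stagnation. Very fast waves are known when stagnation and overhanging are allowed \cite{DPMW,VB94}; see \cite{CWZ26,HW23} for global bifurcation in that setting. As far as we know, it has remained open whether the Froude number of waves without stagnation is bounded independently of the vorticity, and whether a restriction on $\sigma$ is really needed.

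We answer both questions. Taking the supremum over all solitary waves on all currents with a given ratio $\sigma$, we prove that
\begin{equation}\label{main1}
\sup F=\begin{cases}\big(1-\sigma^2/2\big)^{-1/2}&\text{if $1\le\sigma<\sqrt2$,}\\[0.5ex]
\infty&\text{if $\sigma\ge\sqrt2$,}\end{cases}
\end{equation}
cf.\ Theorems \ref{MT1} and \ref{MT2}. In particular, Starr's bound $\sqrt2$ extends to all currents for which $U$ is smallest at the surface, and it is optimal in this class. Although there is no universal bound, each single current has one, since
\begin{equation}\label{main2}
F<2\Lambda\sqrt{2\Lambda^2-1}
\end{equation}
for every solitary wave. The supremum of $F$ over the currents with a given ratio $\Lambda$ is in fact $(2\sqrt2+o(1))\Lambda^2$ as $\Lambda\to\infty$, cf.\ Theorem \ref{MT3}. The waves that show this are arbitrarily tall compared with the depth, and their surfaces come arbitrarily close to having a vertical tangent.

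The layering of our currents is similar to that used by Martin and Matioc \cite{MM16}. They superpose layers of different constant vorticities and treat the separating streamline as a second free boundary. In each layer the stream function then solves a linear equation, which is insensitive to stagnation. They found small periodic waves which are carried mainly by the interface, where the fluid is almost at rest relative to the wave. Other results on discontinuous vorticity are contained in \cite{AW19,CS11,FMW26,MSW23}. We use four such layers and round off the jumps in vorticity, so that all our waves are classical solutions. A fast irrotational jet is placed above a very thin slow layer and is covered by a thin sheared one. Below the crest the slow layer swells, and the jet passes over it as a thin stream, cf.\ \cite{KG73} for the asymptotic theory of such streams. Our waves are far from the local bifurcation regime of \cite{MM16}. We reach them along the global curve of \cite{CWW18}, by estimating each layer through its own linear equation and coupling the layers through the balance of momentum.

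The paper is arranged as follows. Section \ref{Sec2} contains the governing equations, two identities, and the two known theorems that we use. The upper bounds are proved in Section \ref{Sec3}. The layered currents are studied in Section \ref{Sec4}, where the bounds are shown to be optimal. The estimates for the individual layers are collected in the Appendix.

\section{The governing equations}\label{Sec2}
We use a frame that travels with the wave, oriented so that the water moves from left to right. The fluid domain is
\[\Omega:=\{(x,y)\,:\,x\in\R,\ 0<y<d+\eta(x)\}.\]
The relative velocity $(u,v)$ and the pressure $P$, measured from its atmospheric value, satisfy
\begin{subequations}\label{PB}
\begin{equation}\label{Euler}
\left\{\begin{array}{rll}
uu_x+vu_y&=&-P_x,\\
uv_x+vv_y&=&-P_y-g,\\
u_x+v_y&=&0
\end{array}\right.\qquad\text{in $\Omega$,}
\end{equation}
together with the boundary conditions
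\begin{equation}\label{BC}
P=0,\quad v=u\eta'\quad\text{on $y=d+\eta(x)$},\qquad v=0\quad\text{on $y=0$}.
\end{equation}
We require in addition that
\begin{equation}\label{AS}
\inf_\Omega u>0,\qquad \eta\to0,\quad (u,v)\to(U(y),0)\quad\text{uniformly as $|x|\to\infty$}.
\end{equation}
\end{subequations}
By a \emph{solitary wave on the current $U$} we mean a solution of \eqref{PB} with $\eta\not\equiv0$, $\eta\in C^{2+\alpha}(\R)$ and $u,v,P\in C^{1+\alpha}(\overline\Omega)$ for some $\alpha\in(0,1)$. All H\"older norms are understood to be finite. The scaling
\begin{equation}\label{scaling}
(u,v,P,g)\mapsto(\lambda u,\lambda v,\lambda^2P,\lambda^2g),\qquad\lambda>0,
\end{equation}
preserves \eqref{PB} and the numbers $F,\sigma,\Lambda$. Changing the strength of the current is therefore the same as changing $g$.

The following statement is \cite[Corollary 2.2]{KLW21}, which builds on \cite{CWW18,Hur08b,W13}.

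\begin{thm}[Kozlov, Lokharu and Wheeler]\label{KLW}
Every solitary wave has $F>1$. After a translation in $x$, the functions $\eta$ and $u$ are even in $x$, the function $v$ is odd in $x$, and $v<0$ for $x>0$, $y>0$.
\end{thm}

We always make this translation. Then $\eta$ is positive and strictly decreasing on $[0,\infty)$, and $a:=\eta(0)$ is the amplitude.

\medskip
\paragraph{\bf The stream function}
Define $\psi$ by $\nabla\psi=(-v,u)$ and $\psi=0$ on the bed. On the surface, $\psi$ equals $m:=\int_0^dU\,dy$. Let $W:[0,m]\to(0,\infty)$ be the far-field speed on each streamline, so that $W\big(\int_0^yU\big)=U(y)$. Inside $\Omega$ we write $W$ for $W(\psi)$. We also set
\[
p:=P+g(y-d),\qquad (u,v)=q(\cos\theta,\sin\theta),\qquad \Theta:=\arctan\max|\eta'|,
\]
with $q>0$ and $|\theta|<\pi/2$. By interpolation, the limits in \eqref{AS} also hold for first derivatives. Since $p=g\eta$ on the surface, the second equation of \eqref{Euler} gives $p\to0$ as $|x|\to\infty$. Every streamline is a graph over $\R$, so that Bernoulli's law and the conservation of vorticity read
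\begin{equation}\label{Bern}
2p+q^2=W^2,\qquad \Delta\psi=\gamma(\psi).
\end{equation}
Here $\gamma:=WW'$ is the value of $U'$ on the given streamline.

\medskip
\paragraph{\bf Maximum principles}
The pressure and the flow angle satisfy a system of Cauchy--Riemann type. The maximum principles that result from it are familiar, cf.\ \cite{HN19,V09}.

\begin{lem}\label{L:max}
Every solitary wave has the following properties:
\begin{itemize}
\item[$(i)$] $0\le p\le ga$ and $|\theta|\le\Theta$ in $\Omega$; in particular, $W^2-2ga\le q^2\le W^2$;
\item[$(ii)$] the function $y\mapsto p(0,y)$ is nondecreasing;
\item[$(iii)$] $q^2\partial_n\theta=g\sin\theta$ on the surface, where $n$ is the outer unit normal.
\end{itemize}
\end{lem}
\begin{proof}
Since $q^2\nabla\theta=u\nabla v-v\nabla u$, the equations \eqref{Euler} give
\begin{equation}\label{CR}
p_x=q^2\theta_y,\qquad p_y=-q^2\theta_x.
\end{equation}
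Let $\zeta$ be a Lipschitz function with compact support in $\overline\Omega$ that vanishes on the surface. As $\theta=0$ on the bed, we have
\[\int_\Omega q^{-2}\nabla p\cdot\nabla\zeta=\int_\Omega(\theta_y\zeta_x-\theta_x\zeta_y)=0.\]
The choices $\zeta=(p-ga)_+$ and $\zeta=(-p-k)_+$, with $k>0$ arbitrary, show that $0\le p\le ga$. In the same way, $\int_\Omega q^2\nabla\theta\cdot\nabla\zeta=0$ if $\zeta$ also vanishes on the bed. Taking $\zeta=(\pm\theta-\Theta)_+$ completes the proof of $(i)$.

By Theorem \ref{KLW} we have $\theta_x\le0$ on $x=0$, so $(ii)$ follows from \eqref{CR}. Finally, \eqref{CR} shows that $q^2\partial_n\theta$ is the derivative of $p=g\eta$ along the surface with respect to arc length. This is $(iii)$.
\end{proof}

\paragraph{\bf The balance of momentum}
We use the invariance of the flow force \cite{B84} along arbitrary paths. Set
\[T:=\int_0^dU^2\,dy=\int_0^mW\,d\psi.\]

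\begin{lem}\label{L:mom}
If $\mathcal C$ is a piecewise $C^1$ path in $\overline\Omega$ from the bed to the point $(x,d+\eta(x))$, then
\begin{equation}\label{mom}
\int_{\mathcal C}(p\,dy+u\,d\psi)=T+\frac g2\,\eta(x)^2.
\end{equation}
\end{lem}
\begin{proof}
The form $p\,dy+u\,d\psi=(p+u^2)\,dy-uv\,dx$ is closed, by \eqref{Euler}. It vanishes along the bed and equals $d(g\eta^2/2)$ along the surface. Hence the integral minus $g\eta(x)^2/2$ does not depend on $\mathcal C$ or $x$. Its value is found by using vertical paths and letting $x\to\infty$.
\end{proof}

\paragraph{\bf The global curve}
Our existence proofs rest on \cite[Theorem 1.1]{CWW18}, in the case of constant density. In that reference $g$ is fixed and the strength of the current varies. After the scaling \eqref{scaling}, the part that we need is the following.

\begin{thm}[Chen, Walsh and Wheeler]\label{CWW}
Let $U\in C^\infty([0,d])$ be positive. There is a family of solitary waves on the current $U$, indexed by $s\in(0,\infty)$ and with gravity constant $g(s)$, such that:
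\begin{enumerate}
\item[(a)] the map $s\mapsto(g(s),\eta(s))$ is continuous into $(0,\infty)\times C^1(\R)$;
\item[(b)] $F(s)\to1$ and $\eta(s)\to0$ in $C^1(\R)$ as $s\to0$;
\item[(c)] if $g(s)$ stays in a compact subset of $(0,\infty)$, then $\inf u(s)\to0$ as $s\to\infty$.
\end{enumerate}
\end{thm}

\section{Analysis of the crest line: the case of a general current}\label{Sec3}
On the line $x=0$ we have $v=0$, $q=u$, and $d\psi=u\,dy$. The second identity below is the flow force identity of \cite{CWW18,KLW21}, restricted to this line.

\begin{lem}\label{L:crest}
Every solitary wave satisfies
\begin{equation}\label{crest}
a=\int_0^{d+a}\Big(1-\frac uW\Big)\Big|_{x=0}dy,\qquad ga^2=\int_0^{d+a}(W-u)^2\big|_{x=0}\,dy,
\end{equation}
and
\begin{equation}\label{amp}
1-\frac1{F^2}\le\frac{ga}{\mu^2}.
\end{equation}
\end{lem}
\begin{proof}
All integrals with respect to $y$ are taken over the crest line. The first identity holds because $\int u/W\,dy=\int_0^m d\psi/W=d$. By \eqref{Bern} and \eqref{mom},
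\[\frac12\int(W^2+u^2)\,dy=T+\frac{ga^2}2,\qquad\text{while}\qquad T=\int Wu\,dy.\]
This gives the second identity. The Cauchy--Schwarz inequality now yields $a^2\le ga^2\int W^{-2}dy$. Since $u\le W$ by Lemma \ref{L:max}, we conclude that
\[
\frac1g\le\int\frac{dy}{W^2}=\int_0^m\frac{d\psi}{W^3}+\int\frac1{W^2}\Big(1-\frac uW\Big)dy\le\frac1{gF^2}+\frac a{\mu^2},
\]
which is \eqref{amp}.
\end{proof}

\begin{thm}[Bounds for a general current]\label{MT1}
Every solitary wave satisfies
\begin{itemize}
\item[$(i)$] $F^2(1-\sigma^2/2)<1$;
\item[$(ii)$] $\mu^2/(gd)<8\Lambda^2-4$ and $F^2<4\Lambda^2(2\Lambda^2-1)$;
\item[$(iii)$] $\mu^2/(gd)-1\le a/d<2\Lambda^2(2\Lambda^2-1)$.
\end{itemize}
\end{thm}
\begin{proof}
Evaluating \eqref{Bern} at the crest, where $q>0$, we find that
\begin{equation}\label{top}
2ga<\sigma^2\mu^2.
\end{equation}
Together with \eqref{amp}, this proves $(i)$. Since $F^{-2}\le gd/\mu^2$, the inequality \eqref{amp} also gives the lower bound in $(iii)$.

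The first claim in $(ii)$ is trivial if $\mu^2\le2gd$. Otherwise $t:=\mu^2/(2g)$ exceeds $d$, and hence $a\ge2t-d>t$. We apply \eqref{mom} to the path that follows the crest line up to the height $d+t$ and then runs horizontally to the right until it meets the surface. On the vertical part the integrand is $(W^2+u^2)/2>\mu^2/2$. On the horizontal part it is $-uv$, which is nonnegative by Theorem \ref{KLW}. Therefore $T+gt^2/2>\mu^2(d+t)/2$, that is,
\[
T>\frac{\mu^2d}{2}+\frac{\mu^4}{8g}.
\]
As $T\le\Lambda^2\mu^2d$, the first claim in $(ii)$ follows. The second one is a consequence of $F^2\le\Lambda^2\mu^2/(gd)$. The upper bound in $(iii)$ follows from $(ii)$, \eqref{top}, and $\sigma\le\Lambda$.
\end{proof}

In particular, for every fixed current the Froude number and the amplitude stay bounded along the continua of \cite{CWW18,W13}.

\section{Analysis of the global curve: the case of a layered current}\label{Sec4}
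In this section $d=1$. We fix numbers $\sigma\ge1$, $\kappa>0$ and $\delta\in(0,1/4)$. The constants $C$, and those implied by the symbol $O$, depend only on these numbers and on the number $F_0$ when it appears. The parameter $\eps>0$ is always assumed to be small in terms of the same quantities.

Set $h:=\kappa\eps^2$, and choose $U\in C^\infty([0,1])$ with the following properties:
\begin{itemize}
\item $U=\eps$ on $[0,h]$;
\item $U$ is nondecreasing on $[h,h+2\eps^3]$, and on this interval $U'=\eps^{-3}$ wherever $\eps+\eps^2\le U\le1-\eps$;
\item $U=1$ on $[h+2\eps^3,1-\eps^4]$;
\item $U$ is concave and nonincreasing on $[1-\eps^4,1]$, with $U(1)=\sigma\eps$.
\end{itemize}
Such a current is obtained from four layers of constant vorticity by rounding off the three corners of the velocity profile. It has $\mu=\eps$ and $\Lambda=1/\eps$, and its ratio $U(1)/\mu$ is the given number $\sigma$.

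Let $h_1\in[h,h+2\eps^3]$ be the height at which $U=\eps+\eps^2$. We denote by $\psi_1,\psi_2,\psi_3$ the values of the far-field stream function at the heights $h_1$, $h+2\eps^3$, and $1-\eps^4$. The corresponding streamlines are the unknown interfaces. They divide a wave into the layers
\[
\Omega_1:=\{\psi<\psi_1\},\quad\Omega_2:=\{\psi_1<\psi<\psi_2\},\quad\Omega_3:=\{\psi_2<\psi<\psi_3\},\quad\Omega_4:=\{\psi>\psi_3\}.
\]
The layer $\Omega_3$ is the irrotational jet. From the definition of $U$ we read off that
\begin{equation}\label{values}
\psi_1=\eps h+O(\eps^4),\quad\psi_2=O(\eps^3),\quad m-\psi_3\le\eps^4,\quad m,\,T=1+O(\eps^2),\quad m\le1.
\end{equation}
Moreover, $F^2=g_0/g$, where
\begin{equation}\label{g0}
\frac1{g_0}:=\int_0^1\frac{dy}{U^2}=1+\kappa+O(\eps).
\end{equation}
Since $F>1$, every solitary wave on this current has $g<g_0<1$.

We call a solitary wave on $U$ \emph{controlled} if
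\begin{equation}\label{H}
g\ge\frac{\eps^4}{8(1-\delta)},\qquad ga\le\Big(\frac{\sigma^2}2-\delta\Big)\eps^2,\qquad\cos\Theta\ge\frac\delta2.
\end{equation}
Our plan is to show that controlled waves stay away from stagnation, and that the last two inequalities in \eqref{H} improve themselves. The global curve can then leave the controlled set only through small values of $g$, that is, through large values of $F$.

\begin{lem}\label{L:layers}
Every controlled wave has the following properties:
\begin{itemize}
\item[$(i)$] $q=1+O(\eps^2)$ and $u\ge\delta/4$ in $\Omega_3$, and $q^2\ge2\delta\eps^2$ in $\Omega_4$;
\item[$(ii)$] each vertical line meets $\Omega_2\cup\Omega_4$ in a set of length at most $C\eps^3$;
\item[$(iii)$] $u\ge c_*$ in $\Omega$, where $c_*>0$ depends only on $U$ and $\delta$.
\end{itemize}
\end{lem}
\begin{proof}
See the Appendix.
\end{proof}

We estimate the slope first.

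\begin{lem}\label{L:slope}
Every controlled wave satisfies
\begin{equation}\label{slope}
\cos\Theta\ge1-\frac{\eps^4}{8g}-C\eps.
\end{equation}
If $a\ge\eps^2/(2g)$, then also $\cos\Theta\le1-\eps^4/(8g)+C\eps$.
\end{lem}
\begin{proof}
In $\Omega_3$ the flow has a velocity potential $\phi$, which we take to vanish on $x=0$. Along each streamline we have $d\phi/dx=q/\cos\theta\ge1/2$. Hence $\phi+i\psi$ maps $\Omega_3$ conformally onto the strip $\R\times(\psi_2,\psi_3)$, and $\phi$ has the sign of $x$. In this strip $\log q-i\theta$ is holomorphic, and $\log q=O(\eps^2)$. The interior gradient estimate for harmonic functions gives
\[|\partial_\psi\theta|=|\partial_\phi\log q|\le\frac{C\eps^2}{\min\{\psi-\psi_2,\psi_3-\psi\}}.\]
Consider the streamlines $\Gamma_-:=\{\psi=\psi_2+\eps^3\}$ and $\Gamma_+:=\{\psi=m-\eps^3\}$, which lie in $\Omega_3$. On an equipotential arc joining them, $\theta$ varies by at most $C\eps^2|\log\eps|\le C\eps$.

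Let $Z_+\in\Gamma_+$ have abscissa $x\ge0$, and write $\eta=\eta(x)$. Let $Z_-=(x_-,y_-)\in\Gamma_-$ lie on the same equipotential, so that $x_-\ge0$. On the arc from $Z_-$ to $Z_+$ we have $dy=q^{-1}\cos\theta\,d\psi$ and $0\le p\le C\eps^2$. Therefore
\[\int_{Z_-}^{Z_+}(p\,dy+u\,d\psi)=\int_{Z_-}^{Z_+}\Big(\frac pq+q\Big)\cos\theta\,d\psi=\cos\theta(Z_+)+O(\eps).\]
By Lemma \ref{L:layers}, the vertical segment from $Z_+$ to the surface has length $O(\eps^3)$, and it contributes $O(\eps^3)$ to the integral in \eqref{mom}. We also see that $\eta-2\le y_-\le\eta+1$. Let $J$ be the integral of $p\,dy+u\,d\psi$ from the bed to $Z_-$, which does not depend on the path. Then \eqref{mom} and \eqref{values} give
\begin{equation}\label{J}
J=1+\frac g2\eta^2-\cos\theta(Z_+)+O(\eps).
\end{equation}

We estimate $J$ along two different paths. On the vertical segment below $Z_-$ we have $\int u\,d\psi=O(\eps^3)$. Its part in $\Omega_1$ has length at most $1+\eta$, and there $p\le W^2/2\le(\eps+\eps^2)^2/2$. The rest of it has length $O(\eps^3)$. Since $\eps^2\eta\le C\eps^4/g\le C$ by \eqref{H}, we obtain
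\[J\le\frac{\eps^2\eta}2+C\eps.\]
Next we follow the crest line up to the height $y_-$, and then go horizontally to $Z_-$. As in the proof of Theorem \ref{MT1}, this gives $J\ge\eps^2y_-/2\ge\eps^2\eta/2-\eps^2$. In view of \eqref{J}, we have shown that
\begin{equation}\label{elastica}
\cos\theta(Z_+)=1-\frac{\eps^2}2\eta+\frac g2\eta^2+O(\eps).
\end{equation}

The polynomial on the right attains its minimum $1-\eps^4/(8g)$ at $\eta=\eps^2/(2g)$. Let $\Theta_0$ be the maximum of $|\theta|$ on $\Gamma_+$. By \eqref{elastica} and symmetry, both assertions hold with $\Theta_0$ in place of $\Theta$. It remains to note that $\Theta_0\le\Theta\le\Theta_0+C\eps$, by Lemmas \ref{L:max} and \ref{A:top}.
\end{proof}

\begin{rem}
Without the error term, \eqref{elastica} describes a curve whose curvature is an affine function of the height, that is, one of Euler's elasticae. This curve has a vertical tangent exactly when $8g\le\eps^4$, which explains the constant $2\sqrt2$.
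\end{rem}

We turn to the amplitude. The second estimate below shows that \eqref{amp} is almost an equality when $\kappa$ is large.

\begin{lem}\label{L:amp}
Every controlled wave satisfies
\begin{equation}\label{amp1}
\frac{ga}{\eps^2}\le1+\frac1\kappa+C\eps.
\end{equation}
If, in addition, $F\le F_0$ for a fixed number $F_0>1$, then
\begin{equation}\label{amp2}
\frac{ga}{\eps^2}\le1-\frac1{F^2}+\frac2\kappa+C\eps^{1/4}.
\end{equation}
\end{lem}
\begin{proof}
We work on the crest line and split the second integral in \eqref{crest} according to the layers. In $\Omega_2\cup\Omega_4$ we use $(W-u)^2\le W^2-u^2\le2ga$ and Lemma \ref{L:layers}$(ii)$. In $\Omega_3$ we have
\[0\le1-u=\frac{2p}{1+u}\le(1+C\eps^2)ga,\]
and this layer has thickness at most $1+C\eps^2$. Let $H$ be defined by $\psi(0,H)=\psi_1$. Recalling that $ga\le C\eps^2$, we arrive at
\begin{equation}\label{split}
g(1-g)a^2\le I+C\eps^3ga,\qquad I:=\int_0^H(W-u)^2\,dy.
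\end{equation}
In $\Omega_1$ we have $(W-u)^2\le(\eps+\eps^2)^2(1-u/W)$. The integrand of the first integral in \eqref{crest} is nonnegative, so that $I\le(\eps+\eps^2)^2a$. Moreover, $(1-g)^{-1}\le1+1/\kappa+C\eps$ by \eqref{g0}. Now \eqref{amp1} follows from \eqref{split}.

Assume that $F\le F_0$. Then $g\ge1/C$, so that $a\le C\eps^2$ by \eqref{H} and $\Theta\le C\eps^{1/2}$ by \eqref{slope}. Since $H-h_1=\int_0^H(1-u/W)\,dy$ lies in $[0,a]$, we have
\[h\le H\le h+a+2\eps^3\le C\eps^2.\]
Lemma \ref{A:bottom} gives $u\le\psi_1/H+C\eps^{5/4}$ for $0\le y\le H$. Using \eqref{values}, we get
\begin{align*}
I&=\int_0^HW^2\,dy-2\int_0^{\psi_1}W\,d\psi+\int_0^{\psi_1}u\,d\psi
\le\eps^2H-2\eps\psi_1+\frac{\psi_1^2}H+C\eps^{17/4}\\
&\le\eps^2\frac{(H-h)^2}H+C\eps^{17/4}\le\eps^2\frac{a^2}{h+a}+C\eps^{17/4}.
\end{align*}
In the last step we used that the derivative of $H\mapsto(H-h)^2/H$ lies in $[0,1]$ for $H\ge h$. With $A:=a/\eps^2\le C$, the inequality \eqref{split} becomes
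\[g(1-g)A^2\le\frac{A^2}{\kappa+A}+C\eps^{1/4}.\]
If $A\le1/\kappa$, then \eqref{amp2} holds because $g<1<F$. Otherwise we divide by $A^2$ and find that $g(\kappa+A)\le(1-g)^{-1}+C\eps^{1/4}$. By \eqref{g0} we have $g\kappa=F^{-2}-g+O(\eps)$, and hence
\[gA\le1-\frac1{F^2}+g+\frac g{1-g}+C\eps^{1/4}.\]
Since $g\le g/(1-g)\le1/\kappa+C\eps$, this proves \eqref{amp2}.
\end{proof}

We can now follow the global curve.

\begin{lem}\label{L:cont}
Let $\eps^4/(8(1-\delta))\le g_1<g_0$. Assume that the second inequality in \eqref{H} is strict for all controlled waves with $g\ge g_1$. Then there is a controlled wave for every $g\in[g_1,g_0)$.
\end{lem}
\begin{proof}
Consider the family given by Theorem \ref{CWW}. Let $s_*$ be the supremum of all $s$ such that the waves with index in $(0,s]$ are controlled and have $g\ge g_1$. Property (b) shows that $g(s)\to g_0$ as $s\to0$ and that $s_*>0$. Property (c) and Lemma \ref{L:layers}$(iii)$ show that $s_*<\infty$.

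By continuity, the wave with index $s_*$ is controlled and has $g\ge g_1$. For this wave the second inequality in \eqref{H} is strict by assumption. The third one is strict too, since \eqref{slope} gives $\cos\Theta\ge\delta-C\eps$. The maximality of $s_*$ therefore forces $g(s_*)=g_1$, and the intermediate value theorem completes the proof.
\end{proof}

\subsection{Existence of fast waves with a prescribed ratio $\sigma$}
Here we take $\kappa$ large, so that the slow layer makes the main contribution to the integral in \eqref{Froude}.

\begin{thm}[Optimality of the bound in terms of $\sigma$]\label{MT2}
Let $\sigma\ge1$ and $F_0>1$ satisfy $F_0^2(1-\sigma^2/2)<1$. There is a smooth positive current with $U(d)/\min U=\sigma$ which carries, for every $F\in(1,F_0]$ and the corresponding value of $g$, a solitary wave with Froude number $F$. The current can be chosen so that $a/d$ and $\Theta$ are as small as we please for all these waves. Consequently, \eqref{main1} holds.
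\end{thm}
\begin{proof}
The assumption means that $1-F_0^{-2}<\sigma^2/2$. We choose $\delta$ small and $\kappa$ large so that
\[1-\frac1{F_0^2}+\frac2\kappa<\frac{\sigma^2}2-2\delta,\]
and we set $g_1:=g_0/F_0^2$. For small $\eps$ we have $g_1\ge\eps^4/(8(1-\delta))$, and \eqref{amp2} shows that the hypothesis of Lemma \ref{L:cont} is satisfied. This yields the waves. They have $a\le C\eps^2$ by \eqref{H} and $\Theta\le C\eps^{1/2}$ by \eqref{slope}. Finally, \eqref{main1} follows by combining this result with Theorem \ref{MT1}$(i)$.
\end{proof}

\subsection{Existence of fast waves with a prescribed ratio $\Lambda$}
Now we take $\kappa$ small, so that the Froude number is essentially that of the jet.

\begin{thm}[Optimality of the bound in terms of $\Lambda$]\label{MT3}
Let $\delta\in(0,1/4)$. For every sufficiently large $\Lambda$ there is a smooth positive current with $\max U/\min U=\Lambda$ which carries, for every
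\[F\in\big(1,\,2\sqrt2\,(1-\delta)\Lambda^2\big]\]
and the corresponding value of $g$, a solitary wave with Froude number $F$. This current also carries a solitary wave with
\begin{equation}\label{tall}
\frac{\mu^2}{gd}=8(1-\delta)\Lambda^2,\qquad\frac ad\ge8(1-\delta)\Lambda^2-1,\qquad\cos\Theta\le2\delta.
\end{equation}
In particular, the constant $8$ in both estimates of Theorem \ref{MT1}$(ii)$ is optimal as $\Lambda\to\infty$.
\end{thm}
\begin{proof}
We take $\eps:=1/\Lambda$ and $\kappa:=\delta$, and we fix $\sigma$ with $\sigma^2/2>1+1/\kappa+2\delta$. By \eqref{amp1}, the second inequality in \eqref{H} is strict for all controlled waves. Hence Lemma \ref{L:cont} applies with $g_1:=\eps^4/(8(1-\delta))$. By \eqref{g0}, the controlled wave with $g=g_1$ has
\[F^2=\frac{8(1-\delta)\Lambda^4}{1+\delta+O(\eps)}\ge8(1-\delta)^2\Lambda^4,\]
which proves the first assertion. The same wave satisfies the first relation in \eqref{tall}, and then the second one by Theorem \ref{MT1}$(iii)$. In particular $a\ge\eps^2/(2g)$, so that Lemma \ref{L:slope} gives $\cos\Theta=\delta+O(\eps)$.
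\end{proof}

\begin{rem}
The first relation in \eqref{tall} shows that the absence of a universal speed bound is not caused by the particular average in \eqref{Froude}. A solitary wave without stagnation can outrun the undisturbed current, at every depth, by an arbitrarily large multiple of $\sqrt{gd}$. Table \ref{T1} compares \eqref{main1} with the bound of \cite{W15}.
\end{rem}

\begin{table}[h]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
 & upper bound in \cite{W15} & $\sup F$\\
\hline
$\sigma=1$ & $2$ & $\sqrt2$\\
\hline
$1<\sigma<2/\sqrt3$ & $(1-3\sigma^2/4)^{-1/2}$ & $(1-\sigma^2/2)^{-1/2}$\\
\hline
$2/\sqrt3\le\sigma<\sqrt2$ & none & $(1-\sigma^2/2)^{-1/2}$\\
\hline
$\sigma\ge\sqrt2$ & none & $\infty$\\
\hline
\end{tabular}\\[2ex]
\caption{The largest Froude number on currents with a given ratio $\sigma$. The finite suprema are not attained.}\label{T1}
\end{table}

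\appendix
\section{}\label{App}
We prove Lemma \ref{L:layers} and the two estimates for the top and bottom layers that were used above. The notation is that of Section \ref{Sec4}, and we set $M:=\tan\Theta$. By Lemma \ref{L:max}, every streamline is the graph of a function with Lipschitz constant $M$. Since $\gamma$ is smooth, so is $\psi$ in $\Omega$, and differentiating \eqref{Bern} gives
\begin{equation}\label{lin}
\Delta u=\gamma'(\psi)u,\qquad\Delta v=\gamma'(\psi)v.
\end{equation}

\begin{proof}[Proof of Lemma \ref{L:layers}]
Assertion $(i)$ follows from Lemma \ref{L:max}$(i)$ and \eqref{H}, because $W=1$ in $\Omega_3$, $W\ge\sigma\eps$ in $\Omega_4$, and $u\ge q\cos\Theta$.

We prove $(ii)$. The flux through $\Omega_4$ is at most $\eps^4$, and $u\ge\eps/C$ there. Hence this layer has thickness at most $C\eps^3$. The flux through $\Omega_2$ is at most $2\eps^3$. In the part of $\Omega_2$ where $W\ge1-\eps$ we have $u\ge\delta/4$, so this part has thickness at most $C\eps^3$ as well.

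The rest of $\Omega_2$ lies between two streamlines, and in it $\Delta\psi=\eps^{-3}$. If its vertical thickness is $G$ at some abscissa, then it contains a disc of radius $r=(G/2)\cos\Theta$. The mean of $\psi$ over the boundary of this disc exceeds its value at the centre by $\eps^{-3}r^2/4$. Thus $\eps^{-3}r^2/4\le2\eps^3$, and $G\le C\eps^3$.

By $(i)$, it suffices to prove $(iii)$ at points with $\psi\le\psi_2$. On the bed we have $u_y=\gamma(0)+v_x=0$. The even extension of $u$ is therefore a positive weak solution of the first equation in \eqref{lin} in the domain $\{|y|<1+\eta(x)\}$, and the coefficient of this equation is bounded by $\max|\gamma'|$. Since $u\le1$, the jet has thickness at least $\psi_3-\psi_2\ge1/2$. Hence the disc of radius $\delta/4$ around any point with $\psi\le\psi_2$ lies in the doubled domain. Such a point is joined to the streamline $\psi=\psi_2$, on which $u\ge\delta/4$, by a vertical segment of length at most $1+a\le C\eps^{-2}$. Harnack's inequality \cite[Theorem 8.20]{GT01}, applied along this segment, proves $(iii)$.
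\end{proof}

The next lemma shows that the top layer merely follows the jet. Maximum principles for combinations of the velocity components were used to bound slopes in \cite{SW16}.

\begin{lem}\label{A:top}
For a controlled wave, let $\Theta_0$ be the maximum of $|\theta|$ on $\Gamma_+=\{\psi=m-\eps^3\}$. Then $\Theta\le\Theta_0+C\eps$.
\end{lem}
\begin{proof}
Set $M_0:=\tan\Theta_0\le M$ and
\[\chi:=v+Mu=\frac{q\sin(\theta+\Theta)}{\cos\Theta}.\]
Then $\chi\ge0$ in $\Omega$, and $\chi$ vanishes at a point $Z$ of the surface where $\theta=-\Theta$. On $\Gamma_+$ we have $\chi\ge(M-M_0)u\ge(M-M_0)\delta/4$.

In the region $D:=\{\psi>m-\eps^3\}$ we have $\gamma\le0$ and $\gamma'\le0$, because $U$ is concave and nonincreasing on the corresponding streamlines. By \eqref{Bern} and \eqref{lin}, the function
\[\chi-\frac{\delta(M-M_0)}{4\eps^3}(m-\psi)\]
is superharmonic in $D$. It is bounded, and it is nonnegative on $\partial D$. Since $D$ lies in a horizontal strip, the Phragm\'en--Lindel\"of principle shows that it is nonnegative in $D$. As it vanishes at $Z$, we obtain
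\[\partial_n\chi(Z)\le-\frac{\delta(M-M_0)}{4\eps^3}\,q(Z).\]
On the other hand, Lemma \ref{L:max}$(iii)$ gives
\[\partial_n\chi(Z)=\frac{q\,\partial_n\theta}{\cos\Theta}\Big|_Z=-\frac{gM}{q(Z)}.\]
Using $g<1$, $M\le2/\delta$ and $q(Z)^2\ge2\delta\eps^2$, we conclude that
\[\Theta-\Theta_0\le M-M_0\le\frac{4gM\eps^3}{\delta\,q(Z)^2}\le C\eps.\qedhere\]
\end{proof}

Finally, we show that below the crest of a wave with small slope, the speed in the bottom layer hardly exceeds its mean value.

\begin{lem}\label{A:bottom}
Consider a controlled wave with $M\le1/4$, and let $H$ be defined by $\psi(0,H)=\psi_1$. Then
\[u(0,y)\le\frac{\psi_1}H+C\eps\big(M^{1/2}+\eps^{1/2}\big)\qquad\text{for $0\le y\le H$.}\]
\end{lem}
\begin{proof}
Set $L:=HM^{-1/2}$ and $H':=H-ML=H(1-M^{1/2})$. The rectangle $(-L,L)\times(0,H')$ lies in $\Omega_1$. In this layer $\psi$ is subharmonic and $u\le W\le2\eps$. Hence $\psi\le\min\{\psi_1,2\eps y\}$ in the rectangle, and $\psi_1/H\le2\eps$. The harmonic polynomial
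\[B(x,y):=\frac{\psi_1}{H'}\,y+\frac{2\eps}{L^2}\,y\Big(x^2+\frac{H'^2-y^2}3\Big)\]
dominates $\psi$ on the boundary of the rectangle, and therefore inside it. Both functions vanish at the origin, so that
\[u(0,0)\le B_y(0,0)\le\frac{\psi_1}{H'}+\eps M\le\frac{\psi_1}H+C\eps M^{1/2}.\]
For $0\le y\le H$, the relation \eqref{Bern} and Lemma \ref{L:max}$(ii)$ give
\[u(0,y)^2\le u(0,0)^2+W^2-\eps^2\le u(0,0)^2+3\eps^3,\]
and the claim follows.
\end{proof}

\end{document}
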